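\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\title{Irrational zeta values without the saddle point method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11J72; Secondary 11M06, 33C20}

\begin{document}
\maketitle

\section{Introduction}

Little is known about the arithmetic nature of $\zeta(s)$ at odd integers
$s\ge3$. Ap\'ery \cite{A} proved in 1978 that $\zeta(3)$ is irrational. In 2000
Ball and Rivoal \cite{BR} showed that the dimension $\delta(s)$ of the
$\Q$-span of $1,\zeta(3),\zeta(5),\dots,\zeta(s)$ tends to infinity with $s$.
A year later Zudilin \cite[Theorem~1]{Z1} proved that \emph{there is an
irrational number in each of the three sets}
\begin{equation}\label{sets}
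\{\zeta(5),\zeta(7),\dots,\zeta(21)\},\quad
\{\zeta(7),\zeta(9),\dots,\zeta(37)\},\quad
\{\zeta(9),\zeta(11),\dots,\zeta(53)\};
\end{equation}
the first set was treated independently by Rivoal \cite{R}. The sets were
shortened in \cite{Z2}. In 2026 Fauzan \cite{F} proved the irrationality of
$\zeta(5)$, and Davidson \cite{D} shortened the other two sets to end at
$\zeta(13)$ and $\zeta(21)$. The older of these proofs rest on the saddle point
method and the newer ones on estimates for Hankel determinants. Most of them
also need a detailed count of the primes that cancel from the denominators.
The elementary argument of \cite{Z3} avoids all this, but it reaches only the
set $\{\zeta(5),\zeta(7),\dots,\zeta(25)\}$ and so gives none
of~\eqref{sets}.

\section{Main results}

This note gives a short real-variable proof for all three sets at once.

\begin{theorem}\label{T1}
If $b\ge3$ is odd, then at least one of the numbers
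\[
\zeta(b+2),\ \zeta(b+4),\ \dots,\ \zeta(8b-3)
\]
is irrational.
\end{theorem}

The cases $b=3,5,7$ are exactly the sets \eqref{sets}. The theorem also removes
the last number $\zeta(8b-1)$ from the list in \cite[Theorem~2]{Z1}, whose
remaining case $b=1$ is covered by Ap\'ery's theorem. The proof uses only the
prime number theorem, Stirling's formula and the approximate values of three
logarithms.

We sum a derivative of an odd rational function, as in \cite{R,Z1}, but alter
the function in two ways. First, its numerator is built from binomial
polynomials of degree $3n$. The common denominator then involves only the least
common multiples of $1,\dots,2n$ and of $1,\dots,3n$, and the correcting product
over primes used in \cite{Z1} is not needed (Lemma~\ref{L1}). Second, one
integer is left free between the poles and the zeros. As a result, a single term
of the linear form has the prime $2n+1$ in its denominator, which prevents the
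form from vanishing (Lemma~\ref{L2}). An upper bound for the form then suffices,
and we read it off from the ratio of consecutive terms (Lemma~\ref{L3}).

The idea of proving non-vanishing with an auxiliary prime, after adjusting the
numerator so that one term dominates, is taken from the work of Lai and Sprang
on $p$-adic zeta values. They also noted that it might be useful for real zeta
values \cite[Lemma~2.3]{LS}. The factor-by-factor treatment of denominators
and the use of term ratios follow \cite{BR,Z3}; for the denominators of
derivatives of binomial polynomials, see also \cite{Fa}.

The same linear forms recover the two remaining theorems of \cite{Z1}, if one
adds Ap\'ery's theorem and Nesterenko's criterion, as is done there.

\begin{theorem}[{\cite[Theorems 3 and 4]{Z1}}]\label{T2}
The numbers $1,\zeta(3),\zeta(s_1),\zeta(s_2)$ are linearly independent over
$\Q$ for some odd $s_1\le145$ and $s_2\le1971$. Moreover,
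$\delta(s)>0.395\log s$ for all odd $s\ge3$.
\end{theorem}

The proof of Theorem~\ref{T1} consists of Sections~3 and~4 and the first part
of Section~6. The rest is needed only for Theorem~\ref{T2}.

\section{Construction of linear forms}

Fix an even $a\ge2$, an odd $b\ge1$ and an integer $c\ge4$ such that
\begin{equation}\label{cond}
\theta:=\bigl(c+\tfrac14\bigr)\log(8c+1)<\frac{2(a+b)}b .
\end{equation}
For Theorem~\ref{T1} the reader may take $c=4$ and $a=7b-1$ throughout. Implied
constants may depend on $a,b,c$, and $[u^i]$ denotes the coefficient of $u^i$ in
a power series. For $n\ge1$ put $L=(c-1)n$ and
\[
P(t)=\binom{t-n-2}{L}=\frac1{L!}\prod_{j=n+2}^{cn+1}(t-j),\qquad
H(t)=\frac{(2n)!}{\prod_{k=-n}^n(t+k)},
\]
\[
R(t)=t\,P(t)^bP(-t)^bH(t)^a,\qquad
I=I_n=\sum_{m=n+2}^\infty\frac{R^{(b-1)}(m)}{(b-1)!}.
\]
The function $R$ is odd. Condition \eqref{cond} forces $a>b(c-1)$, so
$R(t)=O(t^{-2})$ as $t\to\infty$. Hence
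\[
R(t)=\sum_{k=-n}^n\sum_{i=1}^a\frac{B_{k,i}}{(t+k)^i},\qquad\text{where}\quad
B_{k,i}=[u^{a-i}]F_k(u),\quad F_k(u)=u^aR(u-k).
\]
The sum $\sum_kB_{k,i}$ vanishes for $i=1$ by the decay of $R$. It vanishes for
even $i$ because $B_{-k,i}=(-1)^{i-1}B_{k,i}$. Differentiating and summing the
partial fractions, we obtain
\[
I=\sum_{i=3,5,\dots,a-1}A_{i+b-1}\,\zeta(i+b-1)
-\sum_{k=-n}^n\sum_{l=1}^{n+k+1}C_{k,l},
\]
where
\[
A_{i+b-1}=\binom{i+b-2}{b-1}\sum_{k=-n}^nB_{k,i},\qquad
C_{k,l}=\sum_{i=1}^a\binom{i+b-2}{b-1}\frac{B_{k,i}}{l^{\,i+b-1}}.
\]
(When $b=i=1$, truncate the series and pass to the limit; the divergent parts
cancel since $\sum_kB_{k,1}=0$.) The only term of the double sum with $l>2n$ is
$C:=C_{n,2n+1}$. Writing $A_0$ for the sum of the other terms, we have
\begin{equation}\label{form}
I=A_{b+2}\zeta(b+2)+A_{b+4}\zeta(b+4)+\dots+A_{a+b-2}\zeta(a+b-2)-A_0-C.
\end{equation}

Let $D_N$ be the least common multiple of $1,\dots,N$, and set
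\[
D=D_{2n},\qquad E=\prod_{j=1}^L\frac j{\gcd(j,D)},\qquad
\Delta=D^{a+b-1}E^{2b}.
\]
A prime power $q$ fails to divide $D$ exactly when $q>2n$. So, for a prime $p$,
the order $\ord_pE$ counts the pairs $(j,q)$ in which $q>2n$ is a power of $p$
and $jq\le L$. Thus $E=\prod_{1\le j<(c-1)/2}(D_{\lfloor L/j\rfloor}/D)$; for
$c=4$ this is simply $D_{3n}/D_{2n}$. By the prime number theorem
$\log D_N\sim N$, so
\begin{equation}\label{lambda}
\lambda:=\lim_{n\to\infty}\frac{\log\Delta}n
=2(a+b-1)+2b\sum_{1\le j<(c-1)/2}\Bigl(\frac{c-1}j-2\Bigr).
\end{equation}

\begin{lemma}\label{L1}
All the numbers $\Delta A_s$, including $\Delta A_0$, are integers, and so is
$(2n+1)^{a+b-1}\Delta C$.
\end{lemma}

\begin{proof}
For $|k|\le n$ and $1\le l\le L$ we have
\begin{equation}\label{bricks}
uH(u-k)=\pm\binom{2n}{n+k}
\prod_{\substack{-n-k\le j\le n-k\\ j\ne0}}\Bigl(1+\frac uj\Bigr)^{-1},
\qquad
\binom ul=\pm\frac ul\prod_{j=1}^{l-1}\Bigl(1-\frac uj\Bigr).
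\end{equation}
Substitute $u=Dx$. The first expression then lies in $\Z[[x]]$, since each $j$
in it divides $D$. The second lies in $E^{-1}\Z[x]$, since $D/j$ has denominator
$j/\gcd(j,D)$. Vandermonde's identity
$\binom{z+u}L=\sum_l\binom z{L-l}\binom ul$ now gives $EP(z\pm Dx)\in\Z[x]$ for
every integer $z$. Therefore $E^{2b}F_k(Dx)\in\Z[[x]]$, that is,
$E^{2b}D^{a-i}B_{k,i}\in\Z$. The lemma follows because every $l\le2n$
divides~$D$.
\end{proof}

\begin{lemma}\label{L2}
Let $c=4$. If $p=2n+1$ is a sufficiently large prime, then
$\ord_p(\Delta C)=b+1-a<0$.
\end{lemma}

\begin{proof}
The binomial series shows that $C=[u^{a-1}]\,F_n(u)(p-u)^{-b}$. With $u=px$
this becomes
\[
p^{a+b-1}C=[x^{a-1}]\,\frac{F_n(px)}{(1-x)^b}.
\]
Explicitly,
\[
F_n(u)=\pm(u-n)
\biggl(\frac1{(3n)!}\prod_{j=2n+2}^{5n+1}(u-j)\biggr)^{b}
\biggl(\frac1{(3n)!}\prod_{j=2}^{3n+1}(u+j)\biggr)^{b}
\prod_{j=1}^{2n}\Bigl(1-\frac uj\Bigr)^{-a}.
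\]
The only multiple of $p$ among the indices is $j=2p$ in the first product and
$j=p$ in the second; the third product has none. Also $p\nmid n$ and
$\ord_p(3n)!=1$. Hence $F_n(px)$ has $p$-integral coefficients, and
\[
F_n(px)\equiv\varepsilon\,(2-x)^b(1+x)^b\pmod p
\]
for some integer $\varepsilon$ prime to $p$. Since
$(2-x)(1+x)/(1-x)=x+2/(1-x)$, we get
\[
p^{a+b-1}C\equiv\varepsilon\gamma\pmod p,\qquad
\gamma=[x^{a-1}]\Bigl(x+\frac2{1-x}\Bigr)^b .
\]
Here $\gamma$ is a positive integer independent of $n$. For $p>\gamma$ we
conclude that $\ord_pC=1-a-b$. Finally, $\ord_p\Delta=2b$ because $p\nmid D$ and
$\ord_pE=1$.
\end{proof}

\section{Size of linear forms}

Let $h(x,y)=(x+y)\log(x+y)-x\log x-y\log y$. By Stirling's formula,
$h(x,y)$ is the limit of $\frac1n\log\binom{(x+y)n}{xn}$. Put
\[
\kappa=b\,h(c-1,c+1)-a\,h(c-1,2).
\]
If $\Phi(u)$ is a product of $K\ge1$ factors $(1+u/j)^{\pm1}$ with nonzero
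integers $j$, then comparison with $(1-u)^{-K}$ gives
\begin{equation}\label{maj}
\bigl|[u^i]\Phi(u)\bigr|\le K^i .
\end{equation}

\begin{lemma}\label{L3}
As $n\to\infty$ we have $\log|I|\le(\kappa+b/4)n+o(n)$. If $b=1$, then also
$\log|I|\ge\kappa n+o(n)$.
\end{lemma}

\begin{proof}
The terms of $I$ with $m\le cn+1$ vanish, since $R$ has zeros of order $b$
there. For $m\ge cn+2$ apply \eqref{maj} to $R(m+u)/R(m)$, which has $K=O(n)$
factors, with $K$ independent of $m$. This gives
\[
|I|\le K^{b-1}\sum_{m\ge cn+2}|R(m)|\le K^{b-1}\sup_{m\ge cn+2}w_m,
\qquad\text{where}\quad w_m=m^2|R(m)|.
\]
The ratio of consecutive terms is
\[
\frac{w_{m+1}}{w_m}=\Bigl(1+\frac1m\Bigr)^3
\Bigl(\frac{m+cn+2}{m-cn-1}\Bigr)^b
\Bigl(\frac{m-n-1}{m+n+2}\Bigr)^b
\Bigl(\frac{m-n}{m+n+1}\Bigr)^a .
\]
Write $\nu=n+\frac12$, $m+\frac12=\nu\tau$ and $j=m-cn-1\ge1$. Then
$m+cn+2\le\nu(\tau+c)$ and $j\ge\nu(\tau-c)$. Each of the last two fractions is
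at most $(\tau-1)/(\tau+1)\le e^{-2/\tau}$, and $(1+1/m)^3\le e^{6/(\nu\tau)}$.
By \eqref{cond} we have $2(a+b)-6/\nu\ge b\theta$ for large $n$, and then
\[
\Bigl(\frac{w_{m+1}}{w_m}\Bigr)^{1/b}
\le\frac{\nu(\tau+c)}j\,e^{-\theta/\tau}.
\]
If $\tau\le c+\frac14$, the right-hand side is at most $\nu/(4j)$, by the
definition of $\theta$. If $\tau\ge c+\frac14$, it is at most
$\frac{\tau+c}{\tau-c}e^{-\theta/\tau}\le1$, because the function
\[
\tau\log\frac{\tau+c}{\tau-c}
=2c\Bigl(1+\frac{c^2}{3\tau^2}+\frac{c^4}{5\tau^4}+\dotsb\Bigr)
\]
decreases and equals $\theta$ at $\tau=c+\frac14$. Multiplying the ratios, we
find for every $m\ge cn+2$ that
\[
w_m\le w_{cn+2}\,\max_{J\ge0}\Bigl(\frac{(\nu/4)^J}{J!}\Bigr)^b
\le w_{cn+2}\,e^{b\nu/4}.
\]
The upper bound now follows from
\[
|R(cn+2)|=(cn+2)\binom{2cn+3}{L}^{b}
\biggl(\frac{(2n)!\,(L+1)!}{(L+2n+2)!}\biggr)^{a}=e^{\kappa n+o(n)}.
\]
If $b=1$, all nonzero terms of $I$ have the same sign, so $|I|\ge|R(cn+2)|$.
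\end{proof}

\section{Size of coefficients}

For Theorem~\ref{T2} we need one more estimate.

\begin{lemma}\label{L4}
If $b=1$, then $C$ and all the $A_s$ have absolute value at most
$e^{\beta n+o(n)}$, where $\beta=2h(c-1,1)+2a\log2$.
\end{lemma}

\begin{proof}
By \eqref{bricks} and the definition of $P$, the function $F_k(u)/(u-k)$ is a
product of $O(n)$ factors as in \eqref{maj} and a constant of absolute value
\[
\binom{2n}{n+k}^a\binom{cn+1+k}L\binom{cn+1-k}L\le4^{an}\binom{cn+1}L^2 .
\]
So $|B_{k,i}|\le e^{\beta n+o(n)}$ uniformly in $k$ and $i$, and the claim
follows.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{T1}]
Take $c=4$ and $a=7b-1$, so that the zeta values in \eqref{form} are those of
the theorem. We use the three inequalities
\[
\log33<3.5,\qquad h(3,5)=\log\frac{8^8}{3^35^5}<5.3,\qquad
h(3,2)=\log\frac{3125}{108}>3.365 .
\]
The first gives $\theta<15<16-2/b$, which is condition \eqref{cond}. By
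\eqref{lambda} we have $\lambda=18b-4$, and the other two give
\[
\lambda+\kappa+\frac b4<18b-4+5.55\,b-3.365\,(7b-1)=-0.005\,b-0.635<0 .
\]
By Lemma~\ref{L3}, $\Delta I$ therefore tends to $0$ exponentially fast.

Suppose that $\zeta(b+2),\zeta(b+4),\dots,\zeta(8b-3)$ are all rational, with
common denominator $q$. Let $p=2n+1>q$ be a large prime. By \eqref{form} and
Lemma~\ref{L1}, the number $q\Delta I$ differs from $-q\Delta C$ by an integer.
By Lemma~\ref{L2}, $q\Delta C$ is not an integer, so $I\ne0$. Using
Lemma~\ref{L1} again, we see that $p^{a+b-1}q\Delta I$ is a nonzero integer. But
it tends to $0$ as $p\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Nesterenko's criterion \cite{N} says the following. Let $\sigma>0$ and
$\alpha_1\ge\alpha_2>0$. Suppose that for each large $n$ there is a linear form
in given real numbers whose coefficients are integers of absolute value at most
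$e^{\sigma n+o(n)}$, and whose absolute value lies between
$e^{-\alpha_1n+o(n)}$ and $e^{-\alpha_2n+o(n)}$. Then the $\Q$-span of these
numbers has dimension at least $(\sigma+\alpha_1)/(\sigma+\alpha_1-\alpha_2)$.

Take $b=1$ and $c=2r+1$, and put $S_r=\frac12+\frac13+\dots+\frac1r$. Then
\[
\kappa=2h(r,r+1)-2a\,h(r,1),\qquad \lambda=2a+4rS_r,\qquad
\beta=2h(2r,1)+2a\log2 .
\]
By Lemmas~\ref{L1}, \ref{L3} and \ref{L4}, we may apply the criterion to the
forms $(2n+1)^a\Delta I$ with $\sigma=\beta+\lambda$,
$\alpha_1=-\kappa-\lambda$ and $\alpha_2=\alpha_1-\frac14$, provided
$\alpha_2>0$. For an integer $d\ge1$, and under \eqref{cond}, it shows that
\begin{equation}\label{dim}
-\kappa>(d-1)\beta+d\bigl(\lambda+\tfrac14\bigr)
\quad\Longrightarrow\quad\delta(a-1)>d .
\end{equation}
Condition \eqref{cond} and the hypothesis of \eqref{dim} hold in the following
two cases:
\[
\begin{array}{c|c|c|c|c|c}
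d&a&r&-\kappa&\beta&\lambda\\ \hline
2&146&10&>949.42&<210.44&<369.16\\
3&1972&65&>20256.3&<2745.52&<4921.42
\end{array}
\]
Thus $\delta(145)\ge3$ and $\delta(1971)\ge4$. Since $1$ and $\zeta(3)$ are
linearly independent \cite{A}, the first assertion follows.

For the second, put $d=\lfloor0.395\log s\rfloor$, so that $s>12.57^d$. We must
show that $\delta(s)>d$. For $d\le3$ this follows from $\delta(3)=2$ and the two
bounds just obtained. For $d\ge4$ take $a=s+1$ and $r=7^{d-1}$. Then
$dr/a<d\cdot0.56^d/7<0.06$, and \eqref{cond} holds because
$\theta<4r\log r<a$. The inequalities $h(r,1)>\log r+1$ and
$h(r,r+1)\le(2r+1)\log2$ give
\[
-\frac\kappa{2a}>\log r+0.97 .
\]
The inequalities $h(2r,1)<\log(2r+1)+1$ and $S_r<\log r-\frac16$, with
$r\ge343$, give $2h(2r,1)+4rS_r+\frac14<4r\log r$. Hence
\[
\frac{(d-1)\beta+d(\lambda+\frac14)}{2a}<(d-1)(1+\log2)+1+0.12\log r .
\]
The first of these two bounds exceeds the second by
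$(d-1)(0.88\log7-1-\log2)-0.03>0.019(d-1)-0.03>0$. So \eqref{dim} applies.
\end{proof}

\end{document}
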